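\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SINR}{{\rm SINR}}

\begin{document}
\title{A Short Proof of Area Spectral Efficiency Saturation in Ultradense Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of AlAmmouri, Andrews, and Baccelli: in a Poisson cellular network with bounded and integrable path loss, the average area spectral efficiency (ASE) tends to an explicit constant as the base station (BS) density grows. We write the average ASE as a double integral and observe that, in suitable variables, the integrand is a bounded factor times a factor that decreases with the density. The theorem then follows by dominated convergence. The argument allows any unit-mean fading, random link states, and zero noise. It needs a finite first negative moment of the interference at one density, whereas the original theorem assumes a finite second negative moment at all large densities. With one further estimate, we show that the limit holds if and only if the average ASE is finite at some density. In particular, no condition on the interference is needed when the noise power is positive.
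\end{abstract}

\section{Introduction}
Adding base stations (BSs) to a cellular network allows more links to share the same spectrum, but it also exposes each link to more interference. The area spectral efficiency (ASE), which measures the total rate per unit of bandwidth and area, records the balance between these effects. AlAmmouri, Andrews, and Baccelli \cite{AAB19} showed that for physically feasible path loss they cancel in the limit, so that the average ASE reaches a plateau. Our purpose is to derive this result from a single monotonicity property.

\subsection{Related Work}
With power-law path loss and Poisson BSs, the distribution of the signal-to-interference ratio does not depend on the BS density $\lambda$ \cite{ABG11}, and the average ASE grows linearly. Bounded path loss changes this behavior. Under Rayleigh fading, saturation was found for stretched exponential attenuation in \cite{AAB18} and for elevated antennas in \cite{Filo17}.

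The general result is \cite[Theorem 1]{AAB19}. Its proof views a network of density $k\lambda_0$ as a superposition of $k$ independent networks, and applies the strong law of large numbers to the signal-to-interference-plus-noise ratio (SINR). Fatou's lemma gives a lower bound on the average ASE. The matching upper bound requires uniform integrability, which is obtained by deleting the nearest BS of each of the $k$ networks and using convexity and a second negative moment of the interference. Five corollaries and three more appendices provide ways to check this moment condition. The later multi-antenna study \cite{AAB20} follows the same approach, and we know of no other proof at this level of generality.

A different line of work computes average rates exactly. Hamdi \cite{Hamdi10} expressed the mean of $\ln(1+\SINR)$ through Laplace transforms. Di Renzo, Guidotti, and Corazza \cite{DGC13} applied his formula to Poisson cellular networks with power-law path loss, including their dense limit, and Lee, Baccelli, and Heath \cite{LBH16} derived scaling laws for ad hoc networks by bounding exact rate expressions. Negative moments have a similar representation \cite{CDFP81}, which is used in \cite[Appendix C]{AAB19} to check the moment condition. Our Lemma \ref{Lem:Int} is an instance of these known computations.

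\subsection{Contributions}
Our contribution is the observation that, once both integration variables are scaled by $\lambda$, the exponent in the exact formula is monotone in $\lambda$. Its value at any one density therefore supplies a dominating function for all larger densities, and the integral of that function is a multiple of the first negative moment of the interference. This proves \cite[Theorem 1]{AAB19} under a weaker hypothesis. The proof needs no coupling of different densities, law of large numbers, uniform integrability argument, or separate upper and lower bounds, and it treats all real $\lambda$ at once. No result of \cite{AAB19} is used.

We then use the same formula to replace the moment condition by a necessary and sufficient one, which always holds when noise is present. The two collapse results \cite[Theorems 2 and 3]{AAB19} follow under this condition as well.

Sections \ref{Sec:SM} and \ref{Sec:ASE} recall the model and the metrics. Section \ref{Sec:PA} contains the complete proof of the main theorem, followed by the extensions. Section \ref{Sec:CS} gives examples and Section \ref{Sec:Conc} concludes. The appendices concern only the extensions.

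\textit{\textbf{Notation}}: $\mathbbm{1}\{\cdot\}$ denotes an indicator, and $\uparrow$ denotes non-decreasing convergence as $\lambda\to\infty$. Double integrals are over $(u,s)\in(0,\infty)^2$, subject to any restriction shown. Non-negative integrals may be infinite, and we set $x/0=\infty$ for $x>0$ and $0/0=0$.

\section{System Model}\label{Sec:SM}
We work in the downlink model of \cite{AAB19}. The BSs form a homogeneous Poisson point process (PPP) of density $\lambda>0$ in the plane, and all of them transmit. Their distances to a user at the origin are $r_0<r_1<\cdots$, and the nearest one serves this user. The fading powers $h_0,h_1,\ldots$ are independent copies of an arbitrary random variable $h\geq0$ with $\E[h]=1$, and are independent of the BS locations.

\textbf{Propagation Model.} A link of length $r$ has large-scale gain $L(r)\geq 0$, where $L$ is measurable. The gain may also depend on a random link state, as in line-of-sight/non-line-of-sight models. In that case $L(r_i)$ stands for $L(r_i,\sigma_i)$, where the $\sigma_i$ are i.i.d.\ and independent of everything else. Taking $\sigma_i$ uniform on $[0,1]$ allows state probabilities that vary with the distance.

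\begin{definition}\label{Def:PL}
(Physically feasible path loss \cite{AAB19}) We call $L$ physically feasible if
\begin{enumerate}
\item $L(0)=L_0$ is a finite constant,
\item $L(r)\leq L_0$ for all $r\geq0$,
\item $\gamma=\int_0^\infty r\,\E[L(r)]\,dr$ satisfies $0<\gamma<\infty$.
\end{enumerate}
\end{definition}

We assume throughout that $L$ is physically feasible. We also take $L_0$ to be the gain of very short links, that is,
\begin{align}\label{eq:Cont}
\lim_{r\downarrow0}\E[L(r)]=L_0.
\end{align}
Continuity at the origin is implicit in \cite{AAB19}, whose Appendix A uses $L(r_0)\to L_0$. Some such assumption is unavoidable, since raising the single value $L(0)$ changes $L_0$ without changing the network. To lose no generality, we determine in Corollary \ref{Cor:NoCont} exactly what holds without \eqref{eq:Cont}.

\textbf{SINR.} With a constant noise power $N_0\geq0$, the user sees
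\begin{align}
\SINR=\frac{S_\lambda}{I_\lambda+N_0},\qquad S_\lambda=h_0L(r_0),\qquad I_\lambda=\sum_{i\geq1}h_iL(r_i).\notag
\end{align}
It is convenient to describe a BS at distance $r$ by the area $v=\pi r^2$. Let $G(v)=hL(\sqrt{v/\pi})$ be the power received from it, and let $\ell(v)=\E[G(v)]$. Then
\begin{align}
0\leq\ell(v)\leq L_0,\qquad \int_0^\infty\ell(v)\,dv=2\pi\gamma.\notag
\end{align}

We use only the following textbook properties of the PPP \cite{Kingman93}. The areas $v_i=\pi r_i^2$ form a PPP of rate $\lambda$ on $(0,\infty)$. Hence $U=\lambda v_0$ is exponential with unit mean and, given $U=u$, the remaining areas form a PPP of rate $\lambda$ on $(u/\lambda,\infty)$. Given $U=u$, the signal $S_\lambda$ is distributed as $G(u/\lambda)$ and is independent of $I_\lambda$. Finally, by Campbell's theorem for an independently marked PPP, $I_\lambda$ is finite almost surely and
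\begin{align}\label{eq:Laplace}
\E\left[e^{-tI_\lambda}\mid U=u\right]=\exp\left(-\lambda\int_{u/\lambda}^\infty\E\left[1-e^{-tG(v)}\right]dv\right),\qquad t>0.
\end{align}

\section{Throughput Performance Metrics}\label{Sec:ASE}
We consider the three metrics of \cite{AAB19}, all of which treat interference as noise. In the first, every link operates at its Shannon rate.

\begin{definition}
(ASE) The average ASE is $\E[\mathcal{E}(\lambda)]=\lambda\E[\log_2(1+\SINR)]$.
\end{definition}

The second discards the links whose SINR is below a threshold $\theta_0$, and the third also fixes the rate of the remaining links.

\begin{definition}
(Constrained ASE and potential throughput) The averages of these two metrics are, respectively,
\begin{align}
\E[\tilde{\mathcal{E}}(\lambda,\theta_0)]&=\lambda\E\left[\log_2(1+\SINR)\mathbbm{1}\{\SINR\geq\theta_0\}\right],\notag\\
\E[\mathcal{R}(\lambda,\theta_0)]&=\lambda\log_2(1+\theta_0)\,\mathbb{P}\{\SINR\geq\theta_0\}.\notag
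\end{align}
\end{definition}

It follows from the definitions that $\E[\mathcal{R}(\lambda,\theta_0)]\leq\E[\tilde{\mathcal{E}}(\lambda,\theta_0)]\leq\E[\mathcal{E}(\lambda)]$.

\section{Performance Analysis}\label{Sec:PA}
Both the signal and the interference enter the analysis through the function
\begin{align}\label{eq:q}
q_\lambda(v,s)=\lambda\E\left[1-e^{-sG(v)/\lambda}\right]=\E\left[\int_0^{sG(v)}e^{-y/\lambda}\,dy\right].
\end{align}
The last expression is non-decreasing in $\lambda$. Since $G(v)\leq hL_0$, it also gives
\begin{align}
0\leq s\ell(v)-q_\lambda(v,s)\leq\E\left[\int_0^{shL_0}\left(1-e^{-y/\lambda}\right)dy\right].\notag
\end{align}
The right side does not involve $v$, and it tends to zero by dominated convergence because $\E[h]<\infty$. Thus, for each $s>0$,
\begin{align}\label{eq:Mono}
q_\lambda(v,s)\uparrow s\ell(v)\quad\text{uniformly in }v.
\end{align}

We first express the average ASE in terms of $q_\lambda$, by the method of \cite{Hamdi10,DGC13}.

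\begin{lemma}\label{Lem:Int}
Let
\begin{align}
w_\lambda(u,s)=\frac{q_\lambda(u/\lambda,s)}{s}\,e^{-sN_0/\lambda},\qquad F_\lambda(u,s)=u+\int_{u/\lambda}^\infty q_\lambda(v,s)\,dv.\notag
\end{align}
Then, for every $\lambda>0$,
\begin{align}\label{eq:Int}
\E[\mathcal{E}(\lambda)]=\frac{1}{\ln(2)}\iint w_\lambda e^{-F_\lambda}\,du\,ds,\qquad \E\left[\frac{\lambda}{I_\lambda}\right]=\iint e^{-F_\lambda}\,du\,ds.
\end{align}
\end{lemma}
\begin{proof}
For $x,y\geq0$,
\begin{align}
\frac1y=\int_0^\infty e^{-sy}\,ds,\qquad \ln\left(1+\frac xy\right)=\int_0^x\frac{dz}{y+z}=\int_0^\infty\frac{1-e^{-sx}}{s}\,e^{-sy}\,ds.\notag
\end{align}
Consequently,
\begin{align}
\lambda\ln(1+\SINR)=\int_0^\infty\frac{\lambda(1-e^{-sS_\lambda/\lambda})}{s}\,e^{-sN_0/\lambda}e^{-sI_\lambda/\lambda}\,ds,\qquad \frac{\lambda}{I_\lambda}=\int_0^\infty e^{-sI_\lambda/\lambda}\,ds.\notag
\end{align}
Given $U=u$, the factors $\lambda(1-e^{-sS_\lambda/\lambda})$ and $e^{-sI_\lambda/\lambda}$ are independent. Their means are $q_\lambda(u/\lambda,s)$ and $e^{u-F_\lambda(u,s)}$, by \eqref{eq:q} and \eqref{eq:Laplace}. Integrating against the density $e^{-u}$ of $U$ and using Tonelli's theorem gives \eqref{eq:Int}.
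\end{proof}

The saturation theorem now amounts to taking the limit under the integral sign.

\begin{theorem}\label{Th:Main}
If $\E[1/I_{\lambda_0}]<\infty$ for some $\lambda_0>0$, then
\begin{align}\label{eq:Limit}
\lim_{\lambda\to\infty}\E[\mathcal{E}(\lambda)]=\frac{L_0}{2\pi\ln(2)\gamma}.
\end{align}
\end{theorem}
\begin{proof}
By \eqref{eq:Mono} and \eqref{eq:Cont}, we have $0\leq w_\lambda\leq L_0$ and $w_\lambda\to L_0$ pointwise. In the definition of $F_\lambda$, both the integrand and the domain of integration grow with $\lambda$, so \eqref{eq:Mono} and monotone convergence give
\begin{align}\label{eq:Fup}
F_\lambda(u,s)\uparrow u+2\pi\gamma s.
\end{align}
Hence, for all $\lambda\geq\lambda_0$, the function $w_\lambda e^{-F_\lambda}$ is at most $L_0e^{-F_{\lambda_0}}$, whose integral is $L_0\E[\lambda_0/I_{\lambda_0}]<\infty$ by Lemma \ref{Lem:Int}. Dominated convergence in \eqref{eq:Int} yields
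\[
\lim_{\lambda\to\infty}\E[\mathcal{E}(\lambda)]=\frac{1}{\ln(2)}\iint L_0\,e^{-u-2\pi\gamma s}\,du\,ds=\frac{L_0}{2\pi\ln(2)\gamma}.\qedhere
\]
\end{proof}

Theorem 1 of \cite{AAB19} asserts \eqref{eq:Limit} when $\E[I_{\lambda_0}^{-2}]<\infty$ for all sufficiently large $\lambda_0$. Since $\E[1/I_{\lambda_0}]\leq\E[I_{\lambda_0}^{-2}]^{1/2}$, the proof of that theorem is now complete.

The rest of this section goes further. A negative moment can be hard to check, and it is infinite for some feasible models. The next theorem identifies the exact condition for saturation.

\begin{theorem}\label{Th:Iff}
The limit \eqref{eq:Limit} holds if and only if $\E[\mathcal{E}(\lambda_0)]<\infty$ for some $\lambda_0>0$. In particular, it holds whenever $N_0>0$.
\end{theorem}
\begin{proof}
We split the first integral in \eqref{eq:Int} at $s=\lambda$. The part $s\leq\lambda$ always has a dominating function, and the part $s>\lambda$ decays exponentially once it is finite. The details are in Appendix \ref{App:Iff}.
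\end{proof}

Hence the average ASE either saturates at the value in \eqref{eq:Limit} or is infinite at every density. The same estimates settle the role of continuity at the origin.

\begin{corollary}\label{Cor:NoCont}
Do not assume \eqref{eq:Cont}. If $\E[\mathcal{E}(\lambda_0)]<\infty$ for some $\lambda_0>0$, and in particular if $\E[1/I_{\lambda_0}]<\infty$, then
\begin{align}
\E[\mathcal{E}(\lambda)]=\frac{\E[L(r_0)]}{2\pi\ln(2)\gamma}+o(1)\qquad\text{as }\lambda\to\infty.\notag
\end{align}
In this case, \eqref{eq:Limit} holds if and only if $\E[L(r_0)]\to L_0$.
\end{corollary}
\begin{proof}
See Appendix \ref{App:NoCont}.
\end{proof}

We finish with the other two metrics, whose collapse was shown in \cite[Theorems 2 and 3]{AAB19} under the second negative moment condition.

\begin{theorem}\label{Th:Collapse}
Suppose that $\E[\mathcal{E}(\lambda_0)]<\infty$ for some $\lambda_0>0$. Then, as $\lambda\to\infty$, we have $\E[\tilde{\mathcal{E}}(\lambda,\theta_0)]\to0$ for every $\theta_0>0$, and $\E[\mathcal{R}(\lambda,\theta_0)]\to0$ for every $\theta_0\geq0$.
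\end{theorem}
\begin{proof}
See Appendix \ref{App:Collapse}.
\end{proof}

\section{Case Studies}\label{Sec:CS}
When $N_0>0$, Theorems \ref{Th:Iff} and \ref{Th:Collapse} apply to every physically feasible path loss that is continuous at the origin, under any unit-mean fading. This includes the bounded single-slope, multi-slope, and line-of-sight/non-line-of-sight models of \cite[Section V]{AAB19}, for which it only remains to compute $L_0$ and $\gamma$. We discuss two families in which additional cases are covered.

\subsection{Stretched exponential model}
Let $L(r)=Ae^{-\alpha r^\beta}$ with $A,\alpha,\beta>0$. Then $L_0=A$ and $\gamma=A\Gamma(2/\beta)/(\beta\alpha^{2/\beta})$, so for $N_0>0$,
\begin{align}
\lim_{\lambda\to\infty}\E[\mathcal{E}(\lambda)]=\frac{\beta\alpha^{2/\beta}}{2\pi\ln(2)\Gamma(2/\beta)}.\notag
\end{align}
This value appears in \cite[Table I]{AAB19} for $\beta\leq2$. By Theorem \ref{Th:Iff}, it is valid for every $\beta>0$.

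This model also provides a check on Lemma \ref{Lem:Int}. Take $\beta=2$, Rayleigh fading, and $N_0=0$. With $z=\ell(u/\lambda)$, we find
\begin{align}
w_\lambda e^{-F_\lambda}=e^{-u}z\left(1+\frac{sz}{\lambda}\right)^{-1-\pi\lambda/\alpha},\notag
\end{align}
whose integral over $s$ is $e^{-u}\alpha/\pi$. Hence the average ASE equals $\alpha/(\pi\ln(2))$ at every density, in agreement with \cite[Corollary 7]{AAB18}.

\subsection{Finite-range model}
Let $L(r)=A\mathbbm{1}\{r\leq R\}$ with $A,R>0$. It is noted in \cite{AAB20} that functions with bounded support fall outside the sufficient conditions of \cite{AAB19}. Indeed, $I_\lambda=0$ with positive probability, so all its negative moments are infinite. Nevertheless, for $N_0>0$, Theorem \ref{Th:Iff} shows that the average ASE tends to $1/(\pi R^2\ln(2))$. For $N_0=0$, the SINR is infinite when $r_0\leq R<r_1$ and $h_0>0$, so the average ASE is infinite at every density. Thus the finiteness condition in Theorem \ref{Th:Iff} can fail in the absence of noise.

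\section{Conclusion}\label{Sec:Conc}
We have derived the saturation of the average ASE from one exact integral and the fact that $\lambda(1-e^{-x/\lambda})$ increases to $x$. The same integral shows that saturation occurs as soon as the average ASE is finite at one density, and that the constrained ASE and the potential throughput then collapse. The Poisson assumption enters through the law of the serving distance and the Laplace transform \eqref{eq:Laplace}. It would be interesting to know which other BS processes have a comparable monotonicity.

\appendices
\section{Proof of Theorem \ref{Th:Iff}}\label{App:Iff}
The condition is necessary because the limit in \eqref{eq:Limit} is finite. It holds when $N_0>0$, since $\ln(1+x)\leq x$ gives $\E[\mathcal{E}(\lambda)]\leq\lambda L_0/(N_0\ln(2))$.

For sufficiency, we use the localization step of Laplace's method \cite[Ch. 4]{deBruijn58}. Let $c=\int_0^\infty\E[1-e^{-G(v)}]\,dv$. Then $c\leq2\pi\gamma$, and $c>0$ because $\gamma>0$. With $m=\min(s,\lambda)$,
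\begin{align}\label{eq:Flow}
F_\lambda(u,s)\geq\int_0^\infty q_\lambda(v,s)\,dv\geq\int_0^\infty q_m(v,m)\,dv=c\min(s,\lambda),
\end{align}
where the first inequality holds because $q_\lambda\leq\lambda$ implies $\int_0^{u/\lambda}q_\lambda(v,s)\,dv\leq u$, and the second because $q_\lambda(v,s)$ is non-decreasing in both $\lambda$ and $s$. Averaging \eqref{eq:Flow} with the bound $F_\lambda\geq u$, we obtain
\begin{align}\label{eq:Head}
\mathbbm{1}\{s\leq\lambda\}\,w_\lambda e^{-F_\lambda}\leq L_0e^{-(u+cs)/2}.
\end{align}
The right side is integrable. The left side tends to $L_0e^{-u-2\pi\gamma s}$, since neither $w_\lambda\to L_0$ nor \eqref{eq:Fup} relied on the moment condition. By dominated convergence, the integral of $w_\lambda e^{-F_\lambda}$ over $s\leq\lambda$ tends to $L_0/(2\pi\gamma)$.

For the remaining region, write $\lambda=\kappa\lambda_0$ with real $\kappa\geq1$. From \eqref{eq:q}, we have $q_\lambda(v,\kappa s)=\kappa q_{\lambda_0}(v,s)$, and hence $w_\lambda(\kappa u,\kappa s)=w_{\lambda_0}(u,s)$ and $F_\lambda(\kappa u,\kappa s)=\kappa F_{\lambda_0}(u,s)$. Therefore,
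\begin{align}
\iint_{s>\lambda}w_\lambda e^{-F_\lambda}\,du\,ds&=\kappa^2\iint_{s>\lambda_0}w_{\lambda_0}e^{-F_{\lambda_0}}e^{-(\kappa-1)F_{\lambda_0}}\,du\,ds\notag\\
&\leq\kappa^2e^{-(\kappa-1)c\lambda_0}\ln(2)\,\E[\mathcal{E}(\lambda_0)]\longrightarrow0,\label{eq:Tail}
\end{align}
where the inequality follows from \eqref{eq:Flow} and Lemma \ref{Lem:Int} at density $\lambda_0$. Adding the two regions in \eqref{eq:Int} proves \eqref{eq:Limit}.

\section{Proof of Corollary \ref{Cor:NoCont}}\label{App:NoCont}
Assumption \eqref{eq:Cont} was used only to obtain $w_\lambda\to L_0$, so all the other estimates above remain valid. In particular, Lemma \ref{Lem:Int} and $w_{\lambda_0}\leq L_0$ show that $\E[1/I_{\lambda_0}]<\infty$ implies $\E[\mathcal{E}(\lambda_0)]<\infty$.

By \eqref{eq:Mono}, we still have $w_\lambda(u,s)-\ell(u/\lambda)\to0$. Together with \eqref{eq:Fup}, this gives
\begin{align}
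\mathbbm{1}\{s\leq\lambda\}\,w_\lambda e^{-F_\lambda}-\ell(u/\lambda)e^{-u-2\pi\gamma s}\longrightarrow0\notag
\end{align}
pointwise. By \eqref{eq:Head} and $\ell\leq L_0$, this difference is dominated in absolute value by a fixed integrable function, so its integral tends to zero. The claim follows from \eqref{eq:Int}, \eqref{eq:Tail}, and
\begin{align}
\iint\ell(u/\lambda)e^{-u-2\pi\gamma s}\,du\,ds=\frac{\E[\ell(U/\lambda)]}{2\pi\gamma}=\frac{\E[L(r_0)]}{2\pi\gamma}.\notag
\end{align}

\section{Proof of Theorem \ref{Th:Collapse}}\label{App:Collapse}
Fix $\theta_0>0$ and let $b=\theta_0/(1+2\theta_0)\in(0,1)$. For $x\geq0$,
\begin{align}\label{eq:Gap}
2\ln(1+x)-\ln(1+2x)=\ln\left(1+\frac{x^2}{1+2x}\right)\geq b\ln(1+x)\,\mathbbm{1}\{x\geq\theta_0\},
\end{align}
because $x^2/(1+2x)\geq bx$ for $x\geq\theta_0$, and $\ln(1+bx)\geq b\ln(1+x)$ by concavity.

Replacing $S_\lambda$ by $2S_\lambda$ in the proof of Lemma \ref{Lem:Int} gives
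\begin{align}
\lambda\E[\ln(1+2\,\SINR)]=\iint\hat w_\lambda e^{-F_\lambda}\,du\,ds,\qquad\hat w_\lambda(u,s)=\frac{q_\lambda(u/\lambda,2s)}{s}\,e^{-sN_0/\lambda}.\notag
\end{align}
Here $0\leq\hat w_\lambda\leq2w_\lambda$, since $1-e^{-2x}\leq2(1-e^{-x})$, and $2w_\lambda-\hat w_\lambda\to0$ pointwise by \eqref{eq:Mono}. For $\lambda\geq\lambda_0$, the average ASE is finite by \eqref{eq:Head} and \eqref{eq:Tail}. We may therefore put $x=\SINR$ in \eqref{eq:Gap} and take expectations, which gives
\begin{align}
b\ln(2)\,\E[\tilde{\mathcal{E}}(\lambda,\theta_0)]\leq\iint(2w_\lambda-\hat w_\lambda)e^{-F_\lambda}\,du\,ds.\notag
\end{align}
The integral over $s\leq\lambda$ tends to zero by \eqref{eq:Head} and dominated convergence, and the integral over $s>\lambda$ tends to zero by \eqref{eq:Tail}. This proves the first claim. The second follows because $\E[\mathcal{R}(\lambda,\theta_0)]\leq\E[\tilde{\mathcal{E}}(\lambda,\theta_0)]$ and $\E[\mathcal{R}(\lambda,0)]=0$.

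\begin{thebibliography}{11}

\bibitem{AAB19}
A.~AlAmmouri, J.~G. Andrews, and F.~Baccelli, ``A unified asymptotic analysis of area spectral efficiency in ultradense cellular networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019, arXiv:1712.07733.

\bibitem{ABG11}
J.~G. Andrews, F.~Baccelli, and R.~K. Ganti, ``A tractable approach to coverage and rate in cellular networks,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~11, pp. 3122--3134, 2011.

\bibitem{AAB18}
A.~AlAmmouri, J.~G. Andrews, and F.~Baccelli, ``SINR and throughput of dense cellular networks with stretched exponential path loss,'' arXiv:1703.08246, 2017.

\bibitem{Filo17}
M.~Filo, C.~H. Foh, S.~Vahid, and R.~Tafazolli, ``Stochastic geometry analysis of ultra-dense networks: Impact of antenna height and performance limits,'' arXiv:1712.02235, 2017.

\bibitem{AAB20}
A.~AlAmmouri, J.~G. Andrews, and F.~Baccelli, ``Area spectral efficiency and SINR scaling laws in multi-antenna cellular networks,'' arXiv:2002.04118, 2020.

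\bibitem{Hamdi10}
K.~A. Hamdi, ``A useful lemma for capacity analysis of fading interference channels,'' \emph{IEEE Trans. Commun.}, vol.~58, no.~2, pp. 411--416, 2010.

\bibitem{DGC13}
M.~Di~Renzo, A.~Guidotti, and G.~E. Corazza, ``Average rate of downlink heterogeneous cellular networks over generalized fading channels: A stochastic geometry approach,'' \emph{IEEE Trans. Commun.}, vol.~61, no.~7, 2013, arXiv:1303.0529.

\bibitem{LBH16}
N.~Lee, F.~Baccelli, and R.~W. Heath, Jr., ``Spectral efficiency scaling laws in dense random wireless networks with multiple receive antennas,'' arXiv:1410.7502, 2014.

\bibitem{CDFP81}
N.~Cressie, A.~Davis, J.~Folks, and G.~Policello, ``The moment-generating function and negative integer moments,'' \emph{Amer. Statist.}, vol.~35, no.~3, pp. 148--150, 1981.

\bibitem{Kingman93}
J.~F.~C. Kingman, \emph{Poisson Processes}. Oxford University Press, 1993.

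\bibitem{deBruijn58}
N.~G. de~Bruijn, \emph{Asymptotic Methods in Analysis}. North-Holland, 1958.

\end{thebibliography}
\end{document}
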